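\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title[Continuous dependence of the lifetime]{Continuous dependence of the lifetime on the coefficients for stochastic reaction diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the lifetime $\sigma$ of the solution of
\[ dX=(AX+f(X))\,dt+g(X)Q\,dW_H,\qquad X(0)=\xi, \]
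on a bounded domain, with a superlinear reaction term $f$, depends continuously in probability on $A,f,g,Q$ and $\xi$. Without noise this is false for supercritical $f$. We do not restrict the dimension or the growth of $f$, the elliptic operator $A$ has bounded measurable coefficients, and solutions may change sign. The noise may be multiplicative and arbitrarily weak, and it may be a single Brownian motion or a space-time white noise.

The proof rests on a universal estimate. If $f$ grows at least like a power $p>1$, in a monotone sense, then $(\sigma\wedge T-t)\|X(t)\|_\infty^{p-1}$ is bounded in $t$ by a random variable whose tail is controlled uniformly in the coefficients. We also deduce that $\sigma$ has no atoms and, for $f\ge0$, that the solution cannot be continued in $L^1$ beyond $\sigma$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the stability, under perturbation of the data, of the explosion time of the stochastic reaction diffusion equation
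\begin{equation}\label{SCP}\tag{SCP}
\begin{aligned}
dX(t)&=(AX(t)+f(X(t)))\,dt+g(X(t))Q\,dW_H(t),\\
X(0)&=\xi .
\end{aligned}
\end{equation}
Here $A$ is a uniformly elliptic operator on a bounded domain $\OO\subseteq\R^d$, the functions $f$ and $g$ act pointwise, $W_H$ is a cylindrical Brownian motion in a Hilbert space $H$, and $Q$ determines the spatial correlation of the noise. The model case is $f(r)=|r|^{p-1}r$ with $p>1$.

To see where the difficulty lies, recall that \eqref{SCP} is solved by cutting off $f$ at large values. The \emph{lifetime} $\sigma$ is the limit, as $r\to\infty$, of the times $\rho^{(r)}$ at which the supremum norm of $X$ reaches the level $r$. Answering a question from \cite{Br}, Kunze and van Neerven \cite{KvN} showed that if the data converge, then the solutions $X_n$ converge up to such stopping times. For the lifetimes this gives one inequality: asymptotically, $X_n$ lives at least as long as $X$. The lifetime of $X$ is identified only as an iterated limit of the times $\rho_n^{(r)}$ along subsequences \cite[Corollary 2.4]{KvN}. To conclude that $\sigma_n\to\sigma$ one has to interchange the limits in $r$ and $n$. In other words, one has to know, uniformly in $n$, that a solution which has become very large is about to explode.

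For the deterministic equation $\partial_tu=\Delta u+|u|^{p-1}u$ the answer depends on $p$. In the Sobolev subcritical range the lifetime is continuous \cite{BC,Q03}, and positive solutions obey universal bounds of the order $(\sigma-t)^{-1/(p-1)}$ \cite{GK,PQS,Q21}. In the supercritical range both statements fail. There are exploding solutions that are limits of global ones and can be continued after the explosion (see \cite{GV} and \cite[Sections 27, 28]{QS}), and there are solutions that explode at a faster rate \cite{Co,DMWZ}. Matano and Merle \cite{MM} showed that such behaviour is exceptional among radial solutions of the supercritical equation.

For stochastic equations much is known about whether explosion occurs; see \cite{CZ,FG,FKN,JO,SZ} and the references there. Less is known about the explosion time itself. Its continuity was established for one-dimensional stochastic differential equations in \cite{FGR}. For non-degenerate noise, strong Feller results such as \cite{HM} give continuity of the survival probability in the initial value. We know of no result for stochastic partial differential equations that gives convergence of the lifetimes when $A$, $f$ or the noise is perturbed.

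We show that noise restores the subcritical picture for all $p>1$ and in all dimensions. Our first main result (Theorem \ref{t.universal}) is the estimate
\begin{equation}\label{eq.intro}
\P\Big(\sup_{t<\sigma\wedge T}(\sigma\wedge T-t)\|X(t)\|_\infty^{p-1}>L\Big)\le C_\theta L^{-\theta},\qquad 0<\theta<1,
\end{equation}
for nonlinearities of polynomial growth, together with a version for arbitrary growth. The constant depends on the coefficients only through a few structural bounds. The second main result (Theorem \ref{t.main}) is that $\sigma_n\to\sigma$ in probability whenever the data converge subject to these bounds. For the operators, strong resolvent convergence suffices, so homogenisation is included.

We assume neither convexity of $f$, nor positivity of solutions, nor any regularity of the coefficients of $A$. The noise has to act with a definite sign in one direction of $H$. If the noise has bounded covariance, $g$ can be any Lipschitz function compatible with this. For rougher noise, such as space-time white noise, we require in addition that $g(r)-rg'(r)$ be bounded. We do not know whether this last condition can be removed.

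The method is to shift the noise by $\lambda$ in the distinguished direction. This produces an increasing family of solutions $X^\lambda$ with equivalent laws. We prove that, with high probability,
\[ \partial_\lambda X^\lambda\gtrsim|X^\lambda|^p \]
wherever the solution is large. Hence a solution of size $r$ is within distance $\lesssim r^{1-p}$, in the parameter $\lambda$, of one that has already exploded, and such parameters are rare. The inequality is a stochastic relative of the bound $\partial_tu\ge\varepsilon u^p$ of Friedman and McLeod \cite{FM}, and of the comparison of ordered solutions through concave functions in \cite{BC,BCMR}. Those arguments do not apply directly, since nonlinear transformations do not commute with the noise. We use instead a weighted geometric mean of solutions of linear stochastic equations, chosen so that the noise terms match. Averaging over a monotone parameter is familiar from Wegner's estimate \cite{We} and Struwe's monotonicity trick \cite{St}.

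Section \ref{s.families} isolates the averaging argument. The universal estimate is proved in Section \ref{s.universal} and applied to the lifetime in Section \ref{s.lifetime}. In Section \ref{s.examples} we specialise to polynomial reaction terms and space-time white noise. Estimates for stochastic convolutions are collected in an appendix.

Throughout, $(\Omega,\mathscr F,(\mathscr F_t)_{t\ge0},\P)$ satisfies the usual conditions, $H$ is separable, and $T\in(0,\infty)$ is arbitrary. We write $\|\cdot\|$ for the supremum norm, $|E|$ for Lebesgue measure, and $p'$, $q'$ for conjugate exponents. On functions, a prime denotes the derivative in the variable $r$.

\section{Monotone families of paths}\label{s.families}

This section is deterministic. Fix $p>1$ and $R>0$. For $u\in C([0,T]\times\overline\OO)$ put $u^*(t):=\sup_{s\le t}\|u(s)\|$ and
\[ \M_R(u):=\sup\big\{(t-s)\|u(s)\|^{p-1}:\ 0\le s<t\le T,\ u^*(t)<R\big\}, \]
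with $\sup\emptyset=0$. The functional $\M_R$ is lower semicontinuous.

Let $\lambda\mapsto u^\lambda$ be a continuously differentiable map from $[-1,2]$ to $C([0,T]\times\overline\OO)$ whose derivative $w^\lambda$ is nonnegative. Given $k\ge1$, let $\NN$ be the relatively open set of those $\lambda$ for which there is a point $(t,x)$ with
\begin{equation}\label{eq.N}
(u^\lambda)^*(t)<R,\qquad |u^\lambda(t,x)|>k,\qquad k\,w^\lambda(t,x)<|u^\lambda(t,x)|^p .
\end{equation}

\begin{prop}\label{p.family}
With $c:=(1+T)(1+\frac3{p-1})$, the following assertions hold.
\begin{enumerate}
\item For $t\in[0,T]$ and $r\ge k$,
\[ \big|\{\lambda\in[0,1]:\ r<(u^\lambda)^*(t)<R\}\big|\le2|\NN|+\tfrac{2k}{p-1}\,r^{1-p}. \]
\item For $L\ge1$,
\[ \big|\{\lambda\in[0,1]:\ \M_R(u^\lambda)>cLk^p\}\big|\le10|\NN|+10T/L . \]
\end{enumerate}
\end{prop}

\begin{proof}
By monotonicity, $I_t:=\{\lambda:(u^\lambda)^*(t)<R\}$ is an interval. Suppose that $\lambda$ and $\lambda+h$ belong to $I_t$, where $h>0$, and that $u^\lambda(s,x)=r>k$ for some $s\le t$. On $[\lambda,\lambda+h]$ the positive function $\mu\mapsto u^\mu(s,x)^{1-p}$ is nonincreasing, and outside $\NN$ its derivative is at most $-(p-1)/k$. Therefore
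\begin{equation}\label{eq.basic}
\big|[\lambda,\lambda+h]\setminus\NN\big|\le\tfrac k{p-1}\,r^{1-p}.
\end{equation}
If instead $u^\lambda(s,x)=-r$, the same holds for intervals $[\lambda-h,\lambda]\subseteq I_t$.

(1) By \eqref{eq.basic}, the set of $\lambda\in I_t$ for which $u^\lambda$ exceeds $r$ somewhere in $[0,t]\times\overline\OO$ has diameter at most $|\NN|+\frac k{p-1}r^{1-p}$. The same is true with $-u^\lambda$ in place of $u^\lambda$.

(2) Let $\tau(\lambda):=T\wedge\inf\{t:\|u^\lambda(t)\|\ge R\}$. For $s<T$ the set $\{\tau>s\}=I_s$ is an interval. Since $\tau=\int_0^T\one_{\{\tau>s\}}\,ds$, the total variation of $\tau$ is at most $2T$.

Call an interval $[\mu,\mu+h]\subseteq[-1,2]$ \emph{exceptional} if it meets $\NN$ in measure greater than $h/2$, or if $|\tau(\mu+h)-\tau(\mu)|>Lh$. Any disjoint family of exceptional intervals has total length at most $2|\NN|+2T/L$. By the Vitali covering lemma, the union of all exceptional intervals has measure at most $10|\NN|+10T/L$.

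Let $\lambda\in[0,1]$ lie outside this union and let $s<\tau(\lambda)$. Put $r:=\|u^\lambda(s)\|$. We must show that $(\tau(\lambda)-s)r^{p-1}\le cLk^p$. This is clear if $r\le k$ or $r^{p-1}<\frac{3k}{p-1}$. Otherwise $h:=\frac{3k}{p-1}r^{1-p}\le1$. Choose $x$ and a sign such that $u^\lambda(s,x)=\pm r$. If we had $\tau(\lambda\pm h)>s$, then \eqref{eq.basic} would give $h/2\le h/3$, because the interval between $\lambda$ and $\lambda\pm h$ is not exceptional. Hence $s\ge\tau(\lambda\pm h)\ge\tau(\lambda)-Lh$, which gives the claim.
\end{proof}

\section{A universal estimate for semilinear stochastic equations}\label{s.universal}

\subsection{Assumptions and statement}

Let $\OO\subseteq\R^d$ be a bounded Lipschitz domain. We impose either Dirichlet or Neumann boundary conditions, and accordingly put $B:=C_0(\OO)$ or $B:=C(\overline\OO)$. We fix $p>1$, $\Lambda\ge1$, an exponent $q\in[2,\infty]$ with $q>d$, and a nondecreasing function $\Phi:[0,\infty)\to[1,\infty)$. Together with $T$, these are the \emph{structural data}.

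The functions $f,g:\OO\times\R\to\R$ are measurable in $x$ and locally Lipschitz in $r$. We usually suppress $x$, and conditions on derivatives are meant almost everywhere.

\begin{itemize}
\item[(A)] $A$ is the realisation in $L^2(\OO)$, defined by the form method, of
\[ u\mapsto\nabla\cdot(\mathbf a\nabla u)+\mathbf b\cdot\nabla u. \]
The coefficients are real and measurable, $|\mathbf a|,|\mathbf b|\le\Lambda$, and $\mathbf a\eta\cdot\eta\ge\Lambda^{-1}|\eta|^2$.
\item[(F)] We have $|f(r)|+|f'(r)|\le\Phi(|r|)$, $\ f'(r)\ge-\Lambda$, and
\[ p\,|f(r)|\le(|r|+\Lambda)(f'(r)+\Lambda). \]
\item[(G)] The operator $Q:H\to L^q(\OO)$ has norm at most $\Lambda$, and $|g(0)|+|g'(r)|\le\Lambda$. If $q<\infty$, then also $|g(r)-rg'(r)|\le\Lambda$.
\item[(N)] There is a unit vector $e\in H$ with $Qe\ge\Lambda^{-1}$, and $|f(r)|\le\Phi(|r|)\,g(r)$.
\end{itemize}

\begin{example}
Condition (F) holds for $m(x)|r|^{p-1}r$ and $m(x)(r^+)^p$, where $m\ge0$ is bounded and measurable. It holds with every $p>1$ for $e^r$ and $\sinh r$. After enlarging $\Phi$, the second part of (N) is automatic if $g$ is bounded below by a positive constant. It also holds if $g(r)=r^+$ and $f(r)=0$ for $r\le0$, which covers nonnegative solutions of equations with linear multiplicative noise.
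\end{example}

We use the following classical consequences of (A); see \cite{AB,Da,Ni,Ou} and \cite[Theorem 8.29]{GT}. The semigroup $S$ generated by $A$ maps $L^1(\OO)$ into $B$ and is strongly continuous on $B$. It has a kernel $K_t\ge0$ with
\begin{equation}\label{eq.kernel}
\int_\OO K_t(x,y)\,dy\le1,\qquad K_t(x,y)\le Ct^{-d/2}\quad(0<t\le T).
\end{equation}
For each $t>0$ the kernel is H\"older continuous on $\overline\OO\times\overline\OO$. All constants and exponents here depend only on $\OO$, $\Lambda$ and the time parameters.

For a predictable random field $\phi$ we write $S*\phi(t):=\int_0^tS(t-s)\phi(s)\,ds$ and
\[ S\diamond\phi(t,x):=\int_0^t\big\langle Q^*(K_{t-s}(x,\cdot)\phi(s)),dW_H(s)\big\rangle . \]
All equations are understood in the mild sense, so \eqref{SCP} means
\[ X=S(\cdot)\xi+S*f(X)+S\diamond g(X). \]
Let $\chi_R$ be a smooth compactly supported function with $\chi_R(r)=r$ for $|r|\le R$, and put $f_R(x,r):=f(x,\chi_R(r))$. By Lemma \ref{l.conv}, for bounded $\mathscr F_0$-measurable $\xi$ the equation with $f_R$ in place of $f$ has a unique global $B$-valued solution $X^{(R)}$. The maximal solution $X$ equals $X^{(R)}$ until its norm reaches $R$, and its lifetime $\sigma\in(0,\infty]$ is the limit of these times. Unbounded $\xi$ are treated by localisation.

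\begin{thm}\label{t.universal}
Assume {\rm(A), (F), (G), (N)} and $\|\xi\|\le\Lambda$, and put
\[ \M:=\sup_{t<\sigma\wedge T}(\sigma\wedge T-t)\|X(t)\|^{p-1}. \]
There is a function $\varpi$, depending only on the structural data, with $\varpi(L)\to0$ as $L\to\infty$, such that:
\begin{enumerate}
\item $\P(\M>L)\le\varpi(L)$ for all $L>0$;
\item $\P(t<\sigma,\ X^*(t)>r)\le\varpi(r^{p-1})$ for all $t\in[0,T]$ and $r>0$.
\end{enumerate}
If $\Phi$ has polynomial growth, one may take $\varpi(L)=C_\theta L^{-\theta}$ for any $\theta\in(0,1)$.
\end{thm}

In particular, for every initial value, almost every exploding trajectory satisfies $\|X(t)\|=O((\sigma-t)^{-1/(p-1)})$. For $f(r)=|r|^{p-1}r$ this exponent cannot be improved, as one sees from spatially constant solutions of the Neumann problem driven by one additive Brownian motion.

We first prove the theorem for \emph{regular data}. By this we mean that $Q\,dW_H=\sum_{j=1}^ne_j\,d\beta_j$ with $e_j\in L^\infty(\OO)$ and independent Brownian motions $\beta_j$, where $\beta_1=W_H(\cdot)e$, and that $f$ and $g$ are $C^2$ in $r$ with $f_R''$ and $g''$ bounded. The estimates will not depend on these extra assumptions.

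\subsection{An invariance lemma}

\begin{lem}\label{l.inv}
Assume {\rm(A)} and let $Q$ be as for regular data. Let $\vartheta\le T$ be a stopping time and let $U$ be a continuous adapted $B^l$-valued process with
\[ dU=(AU+\mathsf F)\,dt+\mathsf G\,Q\,dW_H\quad\text{on }[0,\vartheta], \]
where $\mathsf F,\mathsf G$ are bounded predictable $\R^l$-valued fields. Suppose that on $[0,\vartheta]$ the field $U$ takes values in a compact convex set $\mathscr C\ni0$. Let $\Gamma$ be convex and $C^2$ near $\mathscr C$, with $\Gamma(0)\le0$ and $\Gamma(U(0))\le0$, and put
\[ D:=\nabla\Gamma(U)\cdot\mathsf F+\tfrac12\sum_je_j^2\;\nabla^2\Gamma(U)\mathsf G\cdot\mathsf G . \]
Suppose there is a constant $C$ such that $D\le C\Gamma(U)$ and $|\nabla\Gamma(U)\cdot\mathsf G|\le C\Gamma(U)$ wherever $\Gamma(U)>0$ and $t<\vartheta$. Then $\Gamma(U)\le0$ on $[0,\vartheta]$ almost surely.
\end{lem}

\begin{proof}
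Let $\Theta:=(\Gamma^+)^3$ and $J_\mu:=\mu R(\mu,A)$ for large $\mu$. As $J_\mu$ is sub-Markovian, $V:=J_\mu U$ takes values in $\mathscr C$. It is a strong solution of the equation with coefficients $J_\mu\mathsf F$ and $J_\mu(e_j\mathsf G)$. Since $\nabla\Theta(0)=0$, the components of $\nabla\Theta(V)$ lie in the form domain. Using $\nabla^2\Theta\ge6\Gamma^+\nabla\Gamma\otimes\nabla\Gamma$ and writing $\gamma_V:=\Gamma(V)$, we get
\[ \langle AV,\nabla\Theta(V)\rangle\le\int_\OO\Big(-6\Lambda^{-1}\gamma_V^+|\nabla_x\gamma_V|^2+3\Lambda(\gamma_V^+)^2|\nabla_x\gamma_V|\Big)dx\le C\int_\OO\Theta(V)\,dx . \]
Apply It\^o's formula to $\Theta(V(\cdot,x))$, integrate over $x$, take expectations and let $\mu\to\infty$. This is permitted because $J_\mu\to I$ strongly in $L^2$ and all fields remain bounded. The terms not involving $A$ converge to the integral of
\[ 3(\Gamma^+(U))^2D+3\Gamma^+(U)\sum_je_j^2\,(\nabla\Gamma(U)\cdot\mathsf G)^2\le C\,\Theta(U). \]
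Gronwall's lemma now gives $\E\int_\OO\Theta(U(t\wedge\vartheta))\,dx=0$.
\end{proof}

In applications, boundedness of $U$ is arranged by an additional stopping, which we do not always mention.

\subsection{Shifting the noise}

Let the data be regular and fix $R$. For $\lambda\in[-1,2]$ put $W^\lambda(t):=W_H(t)+\lambda te$. This is a cylindrical Brownian motion on $[0,T]$ under the measure $\P^\lambda$ with density $\exp(-\lambda\beta_1(T)-\lambda^2T/2)$. Let $u^\lambda$ and $w^\lambda$ solve
\begin{align}
du&=(Au+f_R(u))\,dt+g(u)Q\,dW^\lambda,&u(0)&=\xi,\notag\\
dw&=(Aw+f_R'(u)w+g(u)Qe)\,dt+g'(u)w\,Q\,dW^\lambda,&w(0)&=0.\label{eq.w}
\end{align}
Lemma \ref{l.conv} and Gronwall's lemma show that, in every $L^m(\Omega;C([0,T];B))$, the increments of $u^\lambda$ and $w^\lambda$ over a step $h$ are $O(h)$, and $u^{\lambda+h}-u^\lambda-hw^\lambda=O(h^2)$. By Kolmogorov's theorem we may choose versions for which $\lambda\mapsto u^\lambda$ is continuously differentiable with derivative $w^\lambda$.

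By (N) we have $g(u)Qe\ge0$, so Lemma \ref{l.inv} with $\Gamma(w)=-w$ gives $w^\lambda\ge0$. Thus we are almost surely in the situation of Section \ref{s.families}. The next result shows that the random set $\NN$ defined by \eqref{eq.N} is small.

\begin{prop}\label{p.key}
For every $M\ge2\Lambda$ there is a number $k=k(M)\ge1$ such that
\[ \P(\lambda\in\NN)\le C_mM^{-m}\qquad\text{for all }\lambda\in[-1,2]\text{ and }m\ge1 . \]
Both $k(M)$ and $C_m$ depend only on the structural data, and $k$ has polynomial growth if $\Phi$ does.
\end{prop}

The idea is that, by (F), the potential $f'(u)$ in the equation for $w$ is about $p$ times as large as the potential $f(u)/u$ in the equation for $u$. H\"older's inequality in the Feynman--Kac formula then suggests that $|u|\lesssim w^{1/p}y^{1/p'}$, where $y$ solves an equation without a large potential.

\begin{proof}
Fix $\lambda$ and drop it from $u$ and $w$. By the Cauchy--Schwarz inequality it suffices to prove the estimate under $\P^\lambda$, and we work under this measure.

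\emph{Step 1} -- Auxiliary processes. Put $b_1:=g'(u)$ and write $g(u)=b_0u+c_0$ with
\[ b_0:=\begin{cases}g'(u)&\text{if }q<\infty,\\ \int_0^1g'(su)\,ds&\text{if }q=\infty.\end{cases} \]
By (G), the fields $b_0,b_1,c_0$ are bounded by $\Lambda$. Define $b_2$ by $\frac1pb_1+\frac1{p'}b_2=b_0$. If $q<\infty$, then $b_2=b_1$. If $q=\infty$, then $\sum_je_j^2\le\Lambda^2$. In either case, with $\gamma:=2(p')^2\Lambda^4$,
\begin{equation}\label{eq.gamma}
\frac1{2p}(b_1-b_2)^2\sum_je_j^2\le\gamma .
\end{equation}
Put $\gamma_0=\gamma_1=0$ and $\gamma_2=\gamma$. Let $Z$ and $y_i=2+\tilde y_i$, $i=0,1,2$, be the solutions of
\begin{align*}
dZ&=AZ\,dt+(b_0Z+c_0)Q\,dW^\lambda,&Z(0)&=\xi,\\
d\tilde y_i&=(A\tilde y_i+\gamma_iy_i+2M)\,dt+b_iy_i\,Q\,dW^\lambda,&\tilde y_i(0)&=0 .
\end{align*}
We claim that, outside an event of probability $C_mM^{-m}$,
\begin{equation}\label{eq.good}
|Z|\le M\quad\text{and}\quad1\le y_i\le M^2\quad(i=0,1,2)
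\end{equation}
on $[0,T]\times\overline\OO$.

Lemma \ref{l.conv} and Gronwall's lemma bound all moments of $Z^*(T)$ and $y_i^*(T)/M$, which gives the upper bounds. For the lower bound, let $\check y$ solve
\[ d\check y=(A-M)\check y\,dt+b_i(2+\check y)Q\,dW^\lambda,\qquad\check y(0)=0. \]
By Lemma \ref{l.conv} with $\mu=M$, applied up to the first time at which $\|\check y\|=1$, the probability that this happens in $[0,T]$ is at most $C_mM^{-m}$ for all $m$. Before that time we apply Lemma \ref{l.inv} to $\Gamma=\check y-\tilde y_i$. The noise coefficient of $\Gamma$ is $b_i\Gamma$, and
\[ D=-M(2+\check y)-\gamma_iy_i\le\gamma_i\Gamma. \]
Hence $y_i\ge2+\check y\ge1$, and the claim follows.

\emph{Step 2} -- Comparison with a geometric mean. Define the constants
\[ N:=M+\Lambda+1,\quad z_0:=(NM^4)^{p'}\vee M^{2p},\quad r_0:=M+Nz_0+1,\quad J:=p\Lambda z_0\Phi(r_0) \]
and the processes
\[ v:=u-Z,\qquad\tilde w:=Je^{\Lambda t}w,\qquad z:=\tilde w+y_1,\qquad\Psi:=z^{1/p}y_2^{1/p'} . \]
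Let $\vartheta$ be the first time at which \eqref{eq.good} fails or $\|u\|\ge R$, capped at $T$. Before $\vartheta$ we have $f_R(u)=f(u)$ and $\rho:=f'(u)+\Lambda\ge0$, and
\begin{align*}
dv&=(Av+f(u))\,dt+b_0v\,Q\,dW^\lambda,\\
d\tilde w&=(A\tilde w+\rho\tilde w+Je^{\Lambda t}g(u)Qe)\,dt+b_1\tilde w\,Q\,dW^\lambda .
\end{align*}
Fix a sign. We apply Lemma \ref{l.inv} to $U=(v,\tilde w,\tilde y_0,\tilde y_1,\tilde y_2)$ and
\[ \Gamma:=\pm v+Ny_0-N\Psi . \]
This is a smooth convex function of $U$ in the region $z,y_2>0$. It vanishes at $U=0$, and $U(0)=0$. The noise coefficient of $\Psi$ is $(\frac1pb_1+\frac1{p'}b_2)\Psi=b_0\Psi$, so that of $\Gamma$ is $b_0\Gamma$, as required. Furthermore,
\begin{align*}
D=\pm f(u)+2MN&-\frac{N\Psi}{pz}\big(\rho\tilde w+Je^{\Lambda t}g(u)Qe+2M\big)\\
&-\frac{N\Psi}{p'y_2}(\gamma y_2+2M)+\frac{N\Psi}{2pp'}(b_1-b_2)^2\sum_je_j^2 .
\end{align*}
By \eqref{eq.gamma} the last term is absorbed by the term containing $\gamma$. The arithmetic-geometric mean inequality gives $\frac\Psi{pz}+\frac\Psi{p'y_2}\ge1$, so the terms containing $2M$ have a nonpositive sum. Thus
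\begin{equation}\label{eq.D}
D\le|f(u)|-\frac{N\Psi}{pz}\Big(\rho\tilde w+\frac J\Lambda g(u)\Big).
\end{equation}
Consider a point at which $\Gamma>0$, and note that $\pm v=\Gamma+N(\Psi-y_0)$.

\emph{Case 1}: $z\ge z_0$. Then $\Psi\ge M^2\ge y_0$, so $\pm v=|v|$ and
\[ N\Psi=|v|+Ny_0-\Gamma\ge|u|+\Lambda+1-\Gamma . \]
Also $N\Psi y_1/z=Ny_1(y_2/z)^{1/p'}\le1$ by the choice of $z_0$. Hence $N\Psi\tilde w/z\ge|u|+\Lambda-\Gamma$. By \eqref{eq.D} and (F),
\[ D\le|f(u)|-\frac\rho p(|u|+\Lambda)+\frac\rho p\Gamma\le\frac\rho p\Gamma , \]
and $\rho$ is bounded before $\vartheta$.

\emph{Case 2}: $z<z_0$. Then $\Psi$ and $y_0$ lie in $[0,z_0]$, so $|u|\le M+Nz_0+\Gamma$. Moreover $\Psi/z\ge1/z_0$. If $\Gamma\le1$, then $|u|\le r_0$, and \eqref{eq.D} and (N) give
\[ D\le|f(u)|-\Phi(r_0)g(u)\le0. \]
If $\Gamma>1$, then $D\le|f(u)|\le\Phi(R)\Gamma$.

Lemma \ref{l.inv} therefore gives $\Gamma\le0$ for both signs. In particular $|v|\le N\Psi$ on $[0,\vartheta]$.

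\emph{Step 3} -- On the event where \eqref{eq.good} holds on $[0,T]$, we have shown that
\[ |u(t,x)|\le M+NM^2\big(Je^{\Lambda T}w(t,x)+M^2\big)^{1/p}\qquad\text{whenever }u^*(t)<R . \]
If $|u(t,x)|>2M+4NM^4$, this implies $|u(t,x)|^p\le2(2NM^2)^pJe^{\Lambda T}w(t,x)$. So $\lambda\notin\NN$ on this event, provided we take
\[ k(M):=(2M+4NM^4)\vee2(2NM^2)^pJe^{\Lambda T}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.universal}]
First let the data be regular. The law of $u^\lambda$ under $\P^\lambda$ is the law of $X^{(R)}$ under $\P$. For $\lambda\in[0,1]$ the density of $\P^\lambda$ is at most $e^{|\beta_1(T)|}$. Averaging over $\lambda$ we obtain, for every Borel set $\mathscr E\subseteq C([0,T];B)$,
\[ \P(X^{(R)}\in\mathscr E)\le\E\Big[e^{|\beta_1(T)|}\,\big|\{\lambda\in[0,1]:u^\lambda\in\mathscr E\}\big|\Big]. \]
Since $|\NN|\le3$, Proposition \ref{p.key}, Fubini's theorem and the Cauchy--Schwarz inequality give $\E[e^{|\beta_1(T)|}|\NN|]\le C_mM^{-m}$ for all $m$. By Proposition \ref{p.family}, for $L\ge1$ and $r\ge k(M)$,
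\begin{equation}\label{eq.two}
\begin{aligned}
\P\big(\M_R(X^{(R)})>cLk(M)^p\big)&\le C/L+C_mM^{-m},\\
\P\big(r<(X^{(R)})^*(t)<R\big)&\le Ck(M)r^{1-p}+C_mM^{-m}.
\end{aligned}
\end{equation}

For general data, let $f_n$ and $g_n$ be the mollifications of $f$ and $g$ in $r$ with a nonnegative kernel supported in $[-\frac1n,\frac1n]$. Put $Q_n:=E_nQP_n$. Here $P_n\uparrow I$ are finite rank orthogonal projections in $H$ with $P_ne=e$, and $E_n$ is the conditional expectation for the partition of $\OO$ by dyadic cubes of side $2^{-n}$. These data are regular. They satisfy (F), (G), (N) with $2\Lambda$ and $\Phi(\cdot+1)$ in place of $\Lambda$ and $\Phi$, and $Q_n^*\to Q^*$ strongly on $L^{q'}(\OO)$. By Lemma \ref{l.approx}, $X_n^{(R)}\to X^{(R)}$ in probability in $C([0,T];B)$. The events in \eqref{eq.two} are given by open subsets of this space, so \eqref{eq.two} passes to the limit.

As $R\to\infty$, the variables $\M_R(X^{(R)})$ increase to $\M$, and the events in the second line of \eqref{eq.two} increase to $\{t<\sigma,\ X^*(t)>r\}$. Letting $M$ tend to infinity sufficiently slowly with $L$, respectively $r$, gives (1) and (2). If $k$ has polynomial growth, we take for $M$ a small power of $L$, respectively $r$, and choose $m$ large.
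\end{proof}

\section{Convergence of lifetimes}\label{s.lifetime}

We begin with the distribution of the lifetime.

\begin{cor}\label{c.atoms}
Assume {\rm(A), (F), (G), (N)}. Then $\P(\sigma=t)=0$ for all $t\in[0,\infty)$. If moreover $\|\xi\|\le\Lambda$, $|f(r)|\le\Lambda(1+|r|^p)$ and $\Phi$ has polynomial growth, then $t\mapsto\P(\sigma\le t)$ is H\"older continuous on $[0,T]$ of every order $\theta<1$, with a constant depending only on $\theta$ and the structural data.
\end{cor}

\begin{proof}
By localisation we may assume $\|\xi\|\le\Lambda$. Let $r\ge1$ and $0\le t<t+\delta\le T$, with $\delta\sup_{|s|\le3r}|f(s)|\le r$. Suppose that $t<\sigma\le t+\delta$ and $\|X(t)\|\le r$. Then $\|X\|$ reaches $3r$ at a first time $\vartheta\in(t,t+\delta)$. By the mild formula, $S\diamond(\one_{(t,\vartheta]}g(X))$ has norm at least $r$ at time $\vartheta$. The integrand is bounded by $4\Lambda r$, so by Lemma \ref{l.conv} this has probability at most $C\delta$. Together with Theorem \ref{t.universal}(2) we obtain
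\[ \P(t<\sigma\le t+\delta)\le\varpi(r^{p-1})+C\delta . \]
Choosing first $r$ large and then $\delta$ small gives uniform continuity. Under the additional assumptions we can take $r$ proportional to $\delta^{-1/(p-1)}$.
\end{proof}

Now let data $(A_n,f_n,g_n,Q_n,\xi_n)$ be given for $n\in\overline\N:=\N\cup\{\infty\}$, with maximal solutions $X_n$ and lifetimes $\sigma_n$. We use the following notions of convergence.
\begin{itemize}
\item[(C1)] $A_n\to A_\infty$ in the strong resolvent sense in $L^2(\OO)$.
\item[(C2)] $f_n(x,r)\to f_\infty(x,r)$ and $g_n(x,r)\to g_\infty(x,r)$ for almost all $x$ and all $r$.
\item[(C3)] $Q_n^*\phi\to Q_\infty^*\phi$ in $H$ for all $\phi\in L^{q'}(\OO)$.
\item[(C4)] $\xi_n\to\xi_\infty$ in probability in $B$.
\end{itemize}

\begin{thm}\label{t.main}
Suppose that {\rm(A), (F), (G), (N)} hold for all $n\in\overline\N$ with the same structural data, and assume {\rm(C1)--(C4)}. Then:
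\begin{enumerate}
\item $\sigma_n\to\sigma_\infty$ in probability, as random variables with values in $[0,\infty]$;
\item for every $t\ge0$, $\ X_n(t)\one_{\{t<\sigma_n\}}\to X_\infty(t)\one_{\{t<\sigma_\infty\}}$ in probability in $B$.
\end{enumerate}
\end{thm}

\begin{proof}
Truncating the $\xi_n$ at a large level changes them only on events of uniformly small probability. So, after enlarging $\Lambda$, we may assume $\|\xi_n\|\le\Lambda$.

(1) Fix $T$ and put $\rho_n^{(r)}:=T\wedge\inf\{t<\sigma_n:\|X_n(t)\|\ge r\}$. Let $\M_n$ be the random variable of Theorem \ref{t.universal} for $X_n$. By its definition,
\begin{equation}\label{eq.gap}
0\le\sigma_n\wedge T-\rho_n^{(r)}\le\M_n\,r^{1-p}\qquad(n\in\overline\N).
\end{equation}
Let $R=r+2$. By Lemma \ref{l.approx}, the event that $\|X_n^{(R)}-X_\infty^{(R)}\|<1$ on $[0,T]$ has probability tending to one. On this event
\[ \rho_n^{(r)}\le\rho_\infty^{(r+1)}\le\sigma_\infty\wedge T,\qquad\rho_\infty^{(r)}\le\rho_n^{(r+1)}\le\sigma_n\wedge T, \]
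so that \eqref{eq.gap} gives $|\sigma_n\wedge T-\sigma_\infty\wedge T|\le(\M_n\vee\M_\infty)r^{1-p}$. Hence, for $\varepsilon>0$,
\[ \limsup_{n\to\infty}\P\big(|\sigma_n\wedge T-\sigma_\infty\wedge T|>\varepsilon\big)\le2\varpi(\varepsilon r^{p-1}). \]
Let $r\to\infty$. Since $T$ was arbitrary, (1) follows.

(2) On $\{t<\sigma_\infty\}$ we have $X_\infty^*(t)<R-1$ for all large $R$, and the assertion follows from Lemma \ref{l.approx}. On $\{\sigma_\infty<t\}$ it follows from (1). The remaining event is null by Corollary \ref{c.atoms}.
\end{proof}

\begin{rem}
Condition (N) cannot be omitted. Let $\OO$ be a ball in dimension $d\ge3$, with Dirichlet conditions, and take $A=\Delta$, $g=0$ and $f(r)=|r|^{p-1}r$ with $p>\frac{d+2}{d-2}$. For smooth, nonnegative, radially decreasing $\xi\ne0$ there is a threshold $\lambda^*$ such that the lifetime for the initial value $\lambda\xi$ is infinite if $0\le\lambda<\lambda^*$ and finite if $\lambda=\lambda^*$ \cite[Section 28]{QS}. By Theorem \ref{t.main}, adding an arbitrarily small multiple of one real Brownian motion removes the discontinuity. Some uniformity in (F) is also necessary, since $f_R\to f$ as $R\to\infty$ and the solutions $X^{(R)}$ are global.
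\end{rem}

The freedom to perturb $f$ near infinity allows us to rule out continuation after the explosion. We need the comparison principle: if two equations differ only in that $f_1\le f_2$ and $\xi_1\le\xi_2$, then $X_1\le X_2$ as long as both exist. For truncated reaction terms and $Q$ as for regular data, this is Lemma \ref{l.inv} with $\Gamma=X_1-X_2$. The general case follows from Lemma \ref{l.approx} with $Q_n=E_nQP_n$.

Suppose that $f\ge0$, and let $X^{[k]}$ be the global solution with reaction term $f\wedge k$, $k=0,1,\dots$ These processes increase to the \emph{minimal extension} $\overline X$ of $X$, which has values in $(-\infty,\infty]$ and equals $X$ before time $\sigma$. For the deterministic threshold solutions mentioned above, $\overline X$ remains bounded in $L^1$ after the explosion.

\begin{cor}
Assume {\rm(A), (F), (G), (N)} and $f\ge0$. Then, almost surely, $\sup_{s\le t}\|\overline X(s)\|_{L^1}=\infty$ for all $t>\sigma$.
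\end{cor}

\begin{proof}
We may assume that $\xi$ is bounded. Choose $1<p_0<p\wedge2\wedge(1+\frac2d)$. For $n\ge\Phi(0)$ put
\[ f_n(r):=f(r)\wedge n(1+r)^{p_0}\quad(r\ge0),\qquad f_n(r):=f(r)\quad(r<0). \]
At almost every $r$, the pair $(f_n,f_n')$ equals $(f,f')$ or the corresponding pair for $n(1+r)^{p_0}$. Hence $f$ and all $f_n$ satisfy (F) and (N) with $p_0$ and $3\Phi$ in place of $p$ and $\Phi$. By Theorem \ref{t.main}, the corresponding lifetimes satisfy $\sigma_n\to\sigma$ almost surely along a subsequence. By comparison, $X^{[0]}\le X_n\le\overline X$ on $[0,\sigma_n)$. It therefore suffices to show that $\|X_n\|_{L^1}$ is unbounded on $[0,\sigma_n)$ whenever $\sigma_n<\infty$.

Since $f\ge0$ and $f'\ge-\Lambda$, we have $|f_n(r)|\le C_n(1+|r|^{p_0})$ for all $r$. With $\nu:=1/(p_0-1)$ this gives
\[ \|f_n(u)\|_{L^\nu}\le C_n\big(1+\|u\|_{L^1}^{1/\nu}\|u\|\big). \]
Moreover $\|S(t)\|_{L^\nu\to L^\infty}\le Ct^{-d/2\nu}$ and $d/2\nu<1$. Stop $X_n$ when its $L^1$-norm reaches $L$ or its supremum norm reaches $R$. Lemma \ref{l.conv} and Gronwall's lemma then bound the moments of the supremum norm on $[0,T]$ independently of $R$. So, almost surely, $X_n$ does not explode while its $L^1$-norm stays below $L$.
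\end{proof}

\section{Polynomial reaction terms and space-time white noise}\label{s.examples}

Consider on $(0,1)$, with Dirichlet or Neumann boundary conditions, the equation
\begin{equation}\label{eq.spde}
\partial_tu=\partial_x(a(x)\partial_xu)+\sum_{j=0}^{p}c_j(x)u^j+g(x,u)\,\dot W(t,x),\qquad u(0)=\xi ,
\end{equation}
where $\dot W$ is a space-time white noise and $p\ge3$ is odd. This is an equation of the type treated in \cite[Section 5]{KvN}, with the sign of the leading coefficient reversed. We assume that the coefficients are measurable and that, for some $C\ge1$,
\begin{equation}\label{eq.bounds}
a,\ c_p,\ g\ge C^{-1},\qquad a+\sum_j|c_j|+|g'|+|g-rg'|\le C .
\end{equation}
Examples are $g=1$, $\ g=2+\arctan r$ and $g=\sqrt{1+r^2}$.

\begin{thm}
Under \eqref{eq.bounds}, the solution of \eqref{eq.spde} satisfies \eqref{eq.intro} for bounded $\xi$. Suppose that $(a_n,c_{j,n},g_n)$ satisfy \eqref{eq.bounds} with the same constant, that $1/a_n\to1/a$ weakly$^*$ in $L^\infty(0,1)$, that $c_{j,n}\to c_j$ and $g_n\to g$ pointwise, and that $\xi_n\to\xi$ in probability in $B$. Then the lifetimes converge in probability.
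\end{thm}

\begin{proof}
Take $H=L^2(0,1)$, $Q=I$, $q=2$ and $e=\one$. Conditions (A), (G) and (N) are clear. For the polynomial $f$ in \eqref{eq.spde} we have $p|f|-|r|f'\le C_1(1+|r|^{p-1})$ and $f'+C_1\ge C_1^{-1}(1+|r|^{p-1})$ for some $C_1$. Hence (F) holds for large $\Lambda$, with a polynomial $\Phi$. In one dimension, weak$^*$ convergence of $1/a_n$ is the classical criterion for (C1). Now apply Theorems \ref{t.universal} and \ref{t.main}.
\end{proof}

Let us finally indicate which noises are admissible in higher dimensions. Let the noise be white in time with spatial covariance $\mathsf C(x,y)$, so that
\[ \|Q^*\phi\|_H^2=\iint\mathsf C(x,y)\phi(x)\phi(y)\,dx\,dy. \]
If $\inf_x\int_\OO\mathsf C(x,y)\,dy>0$, then the first part of (N) holds with $e$ proportional to $Q^*\one$. If $\mathsf C$ is bounded we may take $q=\infty$, and (G) only asks that $g$ be Lipschitz. For the Riesz kernel $\mathsf C(x,y)=|x-y|^{-\beta}$, the Hardy--Littlewood--Sobolev inequality allows $q=2d/\beta$. This covers the whole range $0<\beta<2\wedge d$.

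\appendix

\section{Stochastic convolutions and convergence of solutions}

The two lemmas below follow from the factorisation method \cite{DZ}. The second is a version of the convergence results for Lipschitz coefficients in \cite[Section 3]{KvN}. We include proofs because we need uniform constants and make no assumption on fractional domain spaces.

Fix $\alpha\in(0,\frac12)$ with $\eta:=\frac12(1-2\alpha-\frac dq)>0$, and let $m\ge2$ satisfy $\alpha m>1+\frac d2$. For $\mu\ge0$ put $S_\mu(t):=e^{-\mu t}S(t)$.

\begin{lem}\label{l.conv}
Assume {\rm(A)} and $\|Q\|_{H\to L^q}\le\Lambda$. For every predictable field $\phi$ for which the right-hand side below is finite, $S_\mu\diamond\phi$ has a continuous $B$-valued version, and
\[ \E\sup_{t\le T}\|S_\mu\diamond\phi(t)\|^m\le C(1+\mu)^{-\eta m}\,\E\int_0^T\|\phi(s)\|^m\,ds . \]
The constant depends only on $\alpha$, $m$ and the structural data.
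\end{lem}

\begin{proof}
By \eqref{eq.kernel}, $\|K_t(x,\cdot)\|_{L^{s'}}\le Ct^{-d/2s}$ for $1\le s\le\infty$. Taking $s=m$ and using H\"older's inequality, we see that
\[ \mathscr R_\alpha\psi(t):=\int_0^t(t-s)^{\alpha-1}S_\mu(t-s)\psi(s)\,ds \]
maps $L^m((0,T)\times\OO)$ into $C([0,T];B)$, with norm bounded independently of $\mu$. By the stochastic Fubini theorem, $S_\mu\diamond\phi=\frac{\sin\pi\alpha}\pi\mathscr R_\alpha Y$, where
\[ Y(t,x):=\int_0^t(t-s)^{-\alpha}e^{-\mu(t-s)}\big\langle Q^*(K_{t-s}(x,\cdot)\phi(s)),dW_H(s)\big\rangle . \]
We have $\|Q^*(K_t(x,\cdot)\phi)\|_H\le Ct^{-d/2q}\|\phi\|$. The Burkholder--Davis--Gundy inequality and Young's inequality give
\[ \E\|Y\|_{L^m}^m\le C\Big(\int_0^Tt^{-2\alpha-d/q}e^{-2\mu t}\,dt\Big)^{m/2}\E\int_0^T\|\phi(s)\|^m\,ds .\qedhere \]
\end{proof}

Consequently, if $f$ and $g$ are Lipschitz in $r$ and bounded at $r=0$, uniformly in the other variables, then
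\[ \mathscr Tu:=S(\cdot)\xi+S*f(u)+S\diamond g(u) \]
is a strict contraction on the adapted processes in $L^m(\Omega;C([0,T];B))$. Here one uses the norm $\sup_te^{-\kappa t}(\E\,u^*(t)^m)^{1/m}$, with $\kappa$ depending only on the Lipschitz constants, $m$ and the structural data. This also applies when the coefficients depend predictably on $(t,\omega)$, as in \eqref{eq.w}.

\begin{lem}\label{l.approx}
For $n\in\overline\N$ let $A_n$ satisfy {\rm(A)} and let $\|Q_n\|_{H\to L^q}\le\Lambda$ and $\|\xi_n\|\le\Lambda$. Let $f_n$ and $g_n$ be Lipschitz in $r$ and bounded at $r=0$, uniformly in $x$ and $n$. If {\rm(C1)--(C4)} hold, then the solutions satisfy $u_n\to u_\infty$ in $L^m(\Omega;C([0,T];B))$.
\end{lem}

\begin{proof}
The maps $\mathscr T_n$ are uniform contractions, so it suffices to show that $\mathscr T_nu\to\mathscr T_\infty u$ for $u=u_\infty$.

By (C1), $S_n(t)\to S_\infty(t)$ strongly in $L^2$. For fixed $t>0$ the kernels $K^n_t$ are uniformly H\"older continuous, so $K_t^n\to K_t^\infty$ uniformly. By dominated convergence the resolvents converge strongly in $B$. The Trotter--Kato theorem and (C4) then give $S_n(\cdot)\xi_n\to S_\infty(\cdot)\xi_\infty$ in $L^m(\Omega;C([0,T];B))$.

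By dominated convergence again, the operators $\mathscr R^n_\alpha$ and $\mathscr R_1^n$, formed with $S_n$ and $\mu=0$, converge in operator norm from $L^m((0,T)\times\OO)$ to $C([0,T];B)$. By (C2), $f_n(u)\to f_\infty(u)$ in $L^m(\Omega\times(0,T)\times\OO)$, so the deterministic convolutions converge. Finally, by (C2) and (C3),
\[ Q_n^*\big(K_t^n(x,\cdot)g_n(u(s))\big)\to Q_\infty^*\big(K_t^\infty(x,\cdot)g_\infty(u(s))\big)\quad\text{in }H, \]
and these vectors are bounded by $Ct^{-d/2q}(1+\|u(s)\|)$. Hence the processes $Y_n$ from the proof of Lemma \ref{l.conv} converge in $L^m(\Omega\times(0,T)\times\OO)$. It follows that the stochastic convolutions converge.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} W. Arendt and Ph. B\'enilan, Wiener regularity and heat semigroups on spaces of continuous functions, in: \emph{Topics in Nonlinear Analysis}, Birkh\"auser, 1999, 29--49.

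\bibitem{BC} P. Baras and L. Cohen, Complete blow-up after $T_{\max}$ for the solution of a semilinear heat equation, \emph{J. Funct. Anal.} 71 (1987), 142--174.

\bibitem{BCMR} H. Brezis, T. Cazenave, Y. Martel and A. Ramiandrisoa, Blow up for $u_t-\Delta u=g(u)$ revisited, \emph{Adv. Differential Equations} 1 (1996), 73--90.

\bibitem{Br} Z. Brze\'zniak, On stochastic convolution in Banach spaces and applications, \emph{Stochastics Stochastics Rep.} 61 (1997), 245--295.

\bibitem{CZ} Y. Chen and T. Zhang, Non-blowup of stochastic heat equations by noise, arXiv:2609.13963.

\bibitem{Co} C. Collot, Nonradial type II blow up for the energy-supercritical semilinear heat equation, \emph{Anal. PDE} 10 (2017), 127--252.

\bibitem{Da} D. Daners, Heat kernel estimates for operators with boundary conditions, \emph{Math. Nachr.} 217 (2000), 13--41.

\bibitem{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge University Press, 1992.

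\bibitem{DMWZ} M. del Pino, M. Musso, J. Wei and Y. Zhou, Collapsing-tube type II blow-up for the energy-supercritical heat equation, arXiv:2607.16733.

\bibitem{FG} J. Fern\'andez Bonder and P. Groisman, Time-space white noise eliminates global solutions in reaction-diffusion equations, \emph{Phys. D} 238 (2009), 209--215.

\bibitem{FGR} J. Fern\'andez Bonder, P. Groisman and J. D. Rossi, Continuity of the explosion time in stochastic differential equations, \emph{Stoch. Anal. Appl.} 27 (2009), 984--999.

\bibitem{FKN} M. Foondun, D. Khoshnevisan and E. Nualart, Instantaneous everywhere-blowup of parabolic SPDEs, arXiv:2305.08458.

\bibitem{FM} A. Friedman and B. McLeod, Blow-up of positive solutions of semilinear heat equations, \emph{Indiana Univ. Math. J.} 34 (1985), 425--447.

\bibitem{GV} V. A. Galaktionov and J. L. V\'azquez, Continuation of blowup solutions of nonlinear heat equations in several space dimensions, \emph{Comm. Pure Appl. Math.} 50 (1997), 1--67.

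\bibitem{GK} Y. Giga and R. V. Kohn, Characterizing blowup using similarity variables, \emph{Indiana Univ. Math. J.} 36 (1987), 1--40.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HM} M. Hairer and J. Mattingly, The strong Feller property for singular stochastic PDEs, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 1314--1340.

\bibitem{JO} M. Joseph and S. Ovhal, Blowup for the multiplicative stochastic heat equation with superlinear drift, arXiv:2511.23403.

\bibitem{KvN} M. Kunze and J. van Neerven, Continuous dependence on the coefficients and global existence for stochastic reaction diffusion equations, \emph{J. Differential Equations} 253 (2012), 1036--1068. (Numbering as in the arXiv version.)

\bibitem{MM} H. Matano and F. Merle, Threshold and generic type I behaviors for a supercritical nonlinear heat equation, \emph{J. Funct. Anal.} 261 (2011), 716--748.

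\bibitem{Ni} R. Nittka, Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains, \emph{J. Differential Equations} 251 (2011), 860--880.

\bibitem{Ou} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems. Part II: Parabolic equations, \emph{Indiana Univ. Math. J.} 56 (2007), 879--908.

\bibitem{Q03} P. Quittner, Continuity of the blow-up time and a priori bounds for solutions in superlinear parabolic problems, \emph{Houston J. Math.} 29 (2003), 757--799.

\bibitem{Q21} P. Quittner, Optimal Liouville theorems for superlinear parabolic problems, \emph{Duke Math. J.} 170 (2021), 1113--1136.

\bibitem{QS} P. Quittner and Ph. Souplet, \emph{Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.

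\bibitem{SZ} M. Salins and Y. Zhang, Positive probability of explosion for stochastic heat equation with superlinear accretive reaction term and polynomially growing multiplicative noise, arXiv:2605.11319.

\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, \emph{Acta Math.} 160 (1988), 19--64.

\bibitem{We} F. Wegner, Bounds on the density of states in disordered systems, \emph{Z. Phys. B} 44 (1981), 9--15.

\end{thebibliography}

\end{document}
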